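\documentclass{amsart}

\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cc}{\mathcal{C}_\mathsf{c}}
\newcommand{\Cr}{\mathcal{C}_\mathsf{r}}
\newcommand{\Cv}{\mathcal{C}_\mathsf{v}}
\newcommand{\Dr}{\mathcal{D}_\mathsf{r}}
\newcommand{\bn}[1]{\|#1\|_\mathsf{b}}
\newcommand{\tn}[1]{\|#1\|_\mathsf{t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title[Sections Vanishing at Infinity]{Fell Bundle Sections Vanishing at Infinity\\ and Their Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

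\begin{document}

\begin{abstract}
Bice realised the reduced C*-algebra of a Fell bundle over an \'etale groupoid as a closure of compactly supported sections, and realised its multipliers as sections when the bundle has enough units. We remove the assumption on units, for arbitrary \'etale groupoids. Over locally compact Hausdorff groupoids, we also replace the closure with a condition on the section itself. The continuous sections whose local norms vanish at infinity always form a C*-algebra under convolution, and this construction is always an exact functor. It yields the reduced C*-algebra of every Fell bundle if and only if the groupoid is exact. Behind this is a local-to-global estimate with optimal constant $3$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}

The reduced C*-algebra of a Fell bundle $\rho:B\twoheadrightarrow\Gamma$ over an \'etale groupoid is traditionally an algebra of operators, which Renault's $j$-map then sends to sections. In \cite{Bice}, Bice worked with sections from the start. He defined the reduced norm $\bn{\cdot}$ on all sections and proved that the closure $\Cr^\rho$ of the usual compactly supported ones is a C*-algebra under convolution. He also identified its multiplier algebra with an algebra of sections, provided that $\rho$ is \emph{unit-full}, i.e.\ that each unit fibre has a unit which is a value of some diagonal element of $\Cr^\rho$.

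This leaves two gaps. First, unit-fullness already excludes every crossed product of a nonunital C*-algebra by a discrete group. Second, taking a closure does not tell us which sections we get, and Bice cautions that they may have no simple topological description. Our results on these two problems are as follows.

\begin{enumerate}
\item For every Fell bundle over every \'etale groupoid, the multipliers and left multipliers of $\Cr^\rho$ are algebras of sections under convolution (Theorem \ref{Multipliers}). The sections take values in a multiplier bundle and the sums converge strictly, or left strictly. For $\sigma$-unital $\Cr^\rho$, we determine exactly when the sums in the multiplier algebra converge in norm (Theorem \ref{NormConvergence}).
\item For every Fell bundle over a locally compact Hausdorff \'etale groupoid, the continuous sections that vanish at infinity, in the sense explained below, form a C*-algebra $\Cv^\rho\supseteq\Cr^\rho$ under convolution (Theorem \ref{VanishingAlgebra}). The functor $\rho\mapsto\Cv^\rho$ is exact, whatever the groupoid (Theorem \ref{ExactFunctor}).
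\item For any such groupoid $\Gamma$ (Theorem \ref{Main}),
\[\Cr^\rho=\Cv^\rho\text{ for all Fell bundles $\rho$ over $\Gamma$}\qquad\Leftrightarrow\qquad\Gamma\text{ is exact}.\]
\end{enumerate}

We never assume that $\Gamma$ is second countable or that $\rho$ is saturated. The last subsection shows that the constant in the estimate behind (3) is optimal, that equality can fail even for trivial line bundles over nonexact groupoids, and that the natural non-Hausdorff analogue of (3) is false.

\subsection*{Related Work}

The $j$-map comes from \cite[Proposition II.4.2]{Renault} and was extended to separable saturated Fell bundles by Duwenig, Williams and Zimmerman in \cite{DWZ}. Bice asks in \cite{Bice} whether multiplier algebras can also be approached through a $j$-map, and this is how we prove (1). Multiplier bundles are not new. They are treated for groups in \cite{FellDoran} and for groupoids in \cite{BHM}.

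The usual way of locating an element from its Fourier coefficients is a Fej\'er-type summation process. This needs a hypothesis like the Haagerup--Kraus approximation property, as in \cite{Suzuki17} and \cite{CrannNeufang}, or rapid decay together with suitable multipliers, as in \cite{FullerKarmakar} and \cite{BussKarmakar}. We use no summation process, so (3) also covers exact groups without the approximation property, like $\mathrm{SL}_3(\mathbb{Z})$ (see \cite{LdlS}). Our tool is instead the operator norm localisation property of \cite{CTWY}. Its connection with property A and exactness, for metric spaces and groups, is due to Sako \cite{Sako}, Roe and Willett \cite{RoeWillett} and Brodzki, Cave and Li \cite{BCL}, and \S\ref{LocalisationSection} adapts their ideas to groupoids. That exact groupoids are also exact for Fell bundles was shown in the separable saturated case by LaLonde \cite{LaLonde}.

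Baum, Guentner and Willett \cite{BGW} repair the failure of exactness by completing in a larger norm. In (2) we keep the norm and allow more sections. The lifting argument there is modelled on Arveson's in \cite{Arveson}.

\subsection*{Motivation}

For a locally compact Hausdorff space, the closure of the compactly supported continuous functions consists of the continuous functions that are small outside compact sets. What should `small' mean for a groupoid?

Take $\Gamma=\mathbb{Z}$, where the reduced C*-algebra consists of the Fourier coefficients of continuous functions on the circle. Asking for small values is too weak, as the coefficients of every bounded measurable function tend to $0$. Asking that the $\mathsf{b}$-norm become small when we delete more and more coefficients is too strong, as this forces the Fourier series to converge uniformly. The trouble is that setting coefficients to $0$ can increase the norm.

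The standard remedy in harmonic analysis is to use restriction norms. We measure a continuous section $a$ on a compact set $L$ by the least norm that its values on $L$ permit, namely
\[\|a\|_L=\inf\{\bn{c}:c\text{ is a continuous section with }c|_L=a|_L\}.\]
We say $a$ \emph{vanishes at infinity} if, for every $\varepsilon>0$, there is a compact $K$ such that $\|a\|_L<\varepsilon$ for all compact $L$ disjoint from $K$. For a space, this is the usual notion. In general, it only involves $a$ on one compact set at a time. The extensions $c$ need not be compatible for different $L$, and $a$ is not even assumed to be $\mathsf{b}$-bounded. Exactness is what lets us turn such local information into a global approximation.

\section{Preliminaries}

Here we fix notation and state the results from \cite{Bice} that we need.

\subsection{Sections}

An \emph{\'etale groupoid} is a topological groupoid $\Gamma$ whose source $\mathsf{s}$ and range $\mathsf{r}$ are open maps. We write $\Gamma x=\mathsf{s}^{-1}\{x\}$, for $x$ in the unit space $\Gamma^0$. A \emph{slice} is a subset on which $\mathsf{s}$ and $\mathsf{r}$ are injective. A \emph{Fell bundle} $\rho:B\twoheadrightarrow\Gamma$ is an upper semicontinuous Banach bundle with a continuous associative product and a continuous involution. These restrict to bilinear maps $B_\alpha\times B_\beta\to B_{\alpha\beta}$ and antilinear maps $B_\gamma\to B_{\gamma^{-1}}$ satisfying
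\[(ab)^*=b^*a^*,\qquad\|ab\|\leq\|a\|\|b\|,\qquad\|b^*b\|=\|b\|^2\qquad\text{and}\qquad b^*b\geq0.\]

The support of a section $a$ is $\supp(a)=\{\gamma:a(\gamma)\neq0\}$. We denote the continuous sections by $\C^\rho$ and the finitely supported sections by $\mathcal{F}^\rho$. The section $a_\Delta$ equals $a$ on $\Delta$ and $0$ elsewhere, and $\Phi(a)=a_{\Gamma^0}$. We put
\[a^*(\gamma)=a(\gamma^{-1})^*\qquad\text{and}\qquad ab(\gamma)=\sum_{\alpha\beta=\gamma}a(\alpha)b(\beta),\]
and say $ab$ is \emph{defined} if the finite partial sums converge in norm, for every $\gamma$. For $f,g\in\mathcal{F}^\rho$ and $x\in\Gamma^0$, this gives
\begin{equation}\label{Coefficient}
g^*af(x)=\sum_{\alpha,\beta\in\Gamma x}g(\alpha)^*a(\alpha\beta^{-1})f(\beta).
\end{equation}

Let $\C^\rho(K)$ consist of the sections supported in $K$ and continuous at each point of $K$. Let $\Cc^\rho$ be the span of the spaces $\C^\rho(K)$, where $K$ is a compact subset of an open slice with $\mathsf{s}[K]$ and $\mathsf{r}[K]$ closed in $\Gamma^0$.

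\subsection{Norms and Algebras}

Besides the supremum norm $\|\cdot\|_\infty$, we have the $[0,\infty]$-valued norms
\[\|a\|_2=\sup_{x,F}\Big\|\sum_{\gamma\in F}a(\gamma)^*a(\gamma)\Big\|^{1/2}\quad\text{and}\quad\bn{a}=\sup\{\|af\|_2:f\in\mathcal{F}^\rho,\ \|f\|_2\leq1\},\]
where $x\in\Gamma^0$ and $F\subseteq\Gamma x$ is finite. Both are lower semicontinuous for pointwise convergence, being suprema of seminorms that each depend continuously on finitely many values. Distances $\dist$ always refer to the $\mathsf{b}$-norm. Define
\begin{align*}
\mathcal{H}^\rho&=\{a:\|a\|_2<\infty\text{ and $a^*a$ is defined}\},&\Cr^\rho&=\cl_\mathsf{b}(\Cc^\rho),\\
\mathcal{B}^\rho&=\{a:\bn{a}<\infty\text{ and }a,a^*\in\mathcal{H}^\rho\},&\Dr^\rho&=\{a\in\Cr^\rho:\supp(a)\subseteq\Gamma^0\}.
\end{align*}

\begin{thm}[{\cite[\S2 and \S\S3.1--3.3]{Bice}}]\label{Bice}
The following hold for every Fell bundle.
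\begin{enumerate}
\item $\|a\|_\infty\leq\|a\|_2\leq\bn{a}=\bn{a^*}$, with equality if $\supp(a)$ is a slice.
\item If $ab$ is defined then $\|ab\|_\infty\leq\|a^*\|_2\|b\|_2$ and $\bn{ab}\leq\bn{a}\bn{b}$.
\item $(\mathcal{H}^\rho,\|\cdot\|_2)$ is a Banach space. For $b\in\mathcal{H}^\rho$ and $a\in\mathcal{B}^\rho$, we have $\|b\|_2^2=\|\Phi(b^*b)\|_\infty$ and $\|ab\|_2\leq\bn{a}\|b\|_2$.
\item $(\mathcal{B}^\rho,\bn{\cdot})$ is a C*-algebra under convolution.
\item $\Cr^\rho$ is a C*-subalgebra of $\mathcal{B}^\rho$, canonically isomorphic to the usual reduced C*-algebra. Every approximate unit for $\Dr^\rho$ is one for $\Cr^\rho$.
\end{enumerate}
\end{thm}

We use these facts without further reference. We also need a version of the Cauchy--Schwarz inequality for states.

\begin{prp}
If $\bn{c}<\infty$, $f,g\in\mathcal{F}^\rho$, $x\in\Gamma^0$ and $\phi$ is a state on $B_x$ then
\begin{equation}\label{StateCS}
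|\phi(g^*cf(x))|^2\leq\bn{c}^2\,\phi(g^*g(x))\,\phi(f^*f(x)).
\end{equation}
\end{prp}

\begin{proof}
By \eqref{Coefficient}, we may assume $f$ and $g$ are supported in a finite $F\subseteq\Gamma x$. The sections supported in $F$ form a Hilbert $B_x$-module with $\langle g,f\rangle=g^*f(x)$. On this module, $C(h)=(ch)_F$ has adjoint $h\mapsto(c^*h)_F$ and norm at most $\bn{c}$. Thus $\langle Cf,Cf\rangle\leq\bn{c}^2\langle f,f\rangle$. Now apply Cauchy--Schwarz to $\phi(\langle g,Cf\rangle)$.
\end{proof}

\section{Multipliers}

No topological hypotheses are needed for our results on multipliers.
\begin{center}
\textbf{In this section, both $\Gamma$ and the Fell bundle $\rho$ are arbitrary.}
\end{center}
We write $A=\Cr^\rho$ and $D=\Dr^\rho$, and fix an approximate unit $(e_\lambda)$ for $D$.

For a C*-algebra $Q$, let $\mathsf{L}(Q)$ be the Banach algebra of \emph{left multipliers}, i.e.\ bounded right $Q$-module maps on $Q$. \emph{Left strict} convergence means pointwise norm convergence on $Q$. The multiplier algebra $\mathsf{M}(Q)\supseteq Q$ consists of those $t\in\mathsf{L}(Q)$ having an adjoint $t^*\in\mathsf{L}(Q)$, so that $t(p)^*q=p^*t^*(q)$ for all $p,q\in Q$. \emph{Strict} convergence means left strict convergence of both a net and its adjoint.

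\subsection{The Multiplier Bundle}

In this generality, sections in $A$ need not fill out the fibres, so we first pass to
\[A_\gamma=\cl\{a(\gamma):a\in A\}\subseteq B_\gamma.\]
If $a,b\in A$ are supported on slices then $a(\alpha)b(\beta)$ is either $0$ or $ab(\alpha\beta)$. As such sections span a dense subspace of $A$, we have $A_\alpha A_\beta\subseteq A_{\alpha\beta}$. Also $A_\gamma^*=A_{\gamma^{-1}}$ so the spaces $A_\gamma$ form a Fell bundle over $\Gamma$ with its discrete topology. Moreover,
\begin{equation}\label{FibreUnit}
e_\lambda(\mathsf{r}(\gamma))b\to b,\quad\text{for all }b\in A_\gamma.
\end{equation}

View each $b\in A_\gamma$ as a section supported on $\{\gamma\}$. The closed span of all the $A_\gamma$ is then a C*-subalgebra $Q$ of $\mathcal{B}^\rho$. Reading $A_{\gamma\beta}$ as $\{0\}$ when $\gamma\beta$ is undefined, let
\begin{align*}
L_\gamma&=\{t\in\mathsf{L}(Q):tA_\beta\subseteq A_{\gamma\beta},\text{ for all }\beta\in\Gamma\},\\
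M_\gamma&=\{t\in L_\gamma\cap\mathsf{M}(Q):t^*\in L_{\gamma^{-1}}\}.
\end{align*}
These are the fibres of the \emph{left multiplier bundle} and the \emph{multiplier bundle}. Note that $A_\gamma\subseteq M_\gamma$, $L_\alpha L_\beta\subseteq L_{\alpha\beta}$ and $M_\alpha M_\beta\subseteq M_{\alpha\beta}$.

\begin{prp}\label{Fibres}
Take $\gamma\in\Gamma x$.
\begin{enumerate}
\item If $t\in L_\gamma$ then $te_\lambda(x)\to t$ left strictly, so $\|t\|=\sup_\lambda\|te_\lambda(x)\|$.
\item A bounded net $(t_i)\subseteq L_\gamma$ has a left strict limit in $L_\gamma$ as soon as $(t_id(x))$ converges in norm, for every $d\in D$.
\end{enumerate}
\end{prp}

\begin{proof}
If $\mathsf{r}(\beta)\neq x$ then $L_\gamma$ annihilates $A_\beta$. If $\mathsf{r}(\beta)=x$ then every $b\in A_\beta$ is the limit of $e_\lambda(x)b$, by \eqref{FibreUnit}. So both nets converge on each $A_\beta$ and hence, being bounded, on $Q$.
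\end{proof}

If $l$ is a section of the left multiplier bundle and $f\in D$ or $f\in\mathcal{F}^\rho\cap Q$ then the convolution $lf$ involves only finite sums and is a section of $\rho$. So we can put
\[\bn{l}=\sup\{\|lf\|_2:f\in\mathcal{F}^\rho\cap Q,\ \|f\|_2\leq1\}.\]
On $A$ this is a C*-norm, by Theorem \ref{Bice} applied to the bundle $(A_\gamma)$, and so it agrees with the original $\mathsf{b}$-norm. Now define
\begin{align*}
\mathcal{L}^\rho_\mathsf{s}&=\Big\{l\in\prod\nolimits_\gamma L_\gamma:lD\subseteq A\Big\},\\
\mathcal{M}^\rho_\mathsf{s}&=\Big\{m\in\prod\nolimits_\gamma M_\gamma:mD\cup Dm\subseteq A\Big\}.
\end{align*}
No boundedness is assumed here.

\subsection{Extending the $j$-Map}

\begin{thm}\label{Multipliers}
Each $T\in\mathsf{L}(A)$ determines a unique $j(T)\in\mathcal{L}^\rho_\mathsf{s}$ with $j(T)d=T(d)$, for all $d\in D$. The map $j:\mathsf{L}(A)\to\mathcal{L}^\rho_\mathsf{s}$ is an isometric linear bijection fixing $A$, and
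\begin{equation}\label{StrictConvolution}
j(ST)(\gamma)=\sum_{\alpha\beta=\gamma}j(S)(\alpha)j(T)(\beta),
\end{equation}
where the finite partial sums converge left strictly. Moreover, $j$ restricts to a *-isomorphism from $\mathsf{M}(A)$ onto $\mathcal{M}^\rho_\mathsf{s}$, where the sums converge strictly.
\end{thm}

\begin{proof}
Take $\gamma\in\Gamma x$. The net $T(e_\lambda)(\gamma)\in A_\gamma$ is bounded and, for all $d\in D$,
\[T(e_\lambda)(\gamma)d(x)=T(e_\lambda d)(\gamma)\to T(d)(\gamma).\]
By Proposition \ref{Fibres}, its left strict limit exists and is the unique $j(T)(\gamma)\in L_\gamma$ with $j(T)(\gamma)d(x)=T(d)(\gamma)$, for all $d\in D$. By uniqueness, $j$ is linear and fixes $A$. For $f\in\mathcal{F}^\rho\cap Q$, we have $\|e_\lambda f\|_2\leq\|f\|_2$ and $T(e_\lambda)f=j(T)(e_\lambda f)\to j(T)f$ pointwise. Thus
\[\bn{j(T)}=\sup\nolimits_\lambda\bn{T(e_\lambda)}=\|T\|.\]

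For surjectivity, take $l\in\mathcal{L}^\rho_\mathsf{s}$. The map $d\mapsto ld$ from $D$ to $A$ has closed graph, as $\mathsf{b}$-convergence implies pointwise convergence. It is therefore bounded, and so is the net $(le_\lambda)$. For $d\in D$ and $a\in A$, we have $(le_\lambda)da=(l(e_\lambda d))a\to(ld)a$. As $DA$ is dense in $A$, the formula $T(a)=\lim_\lambda(le_\lambda)a$ defines a left multiplier. It satisfies $T(d)=ld$, for all $d\in D$, so $j(T)=l$.

For \eqref{StrictConvolution}, let $k=j(S)$ and take $a\in A$, $\gamma\in\Gamma x$ and finite $F\subseteq\Gamma x$. As $S(e_\lambda)a\to S(a)$ and $S(e_\lambda)a_F\to ka_F$ pointwise,
\begin{equation}\label{Tails}
\|ka_F(\gamma)\|\leq\|S\|\|a\|_2\qquad\text{and}\qquad\|S(a)(\gamma)-ka_F(\gamma)\|\leq\|S\|\|a_{\Gamma x\setminus F}\|_2.
\end{equation}
The last term tends to $0$ as $F$ grows, because $a^*a$ is defined. Now consider the partial sums $s_F=\sum_{\beta\in F}k(\gamma\beta^{-1})j(T)(\beta)\in L_\gamma$. For $d\in D$ and $a=T(d)$, we have $s_Fd(x)=ka_F(\gamma)$. So \eqref{Tails} yields $\|s_F\|\leq\|S\|\|T\|$ and $s_Fd(x)\to j(ST)(\gamma)d(x)$. By Proposition \ref{Fibres}, $s_F\to j(ST)(\gamma)$ left strictly.

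Finally, again by the density of $DA$, a left multiplier $S$ is the adjoint of $T$ precisely when $T(d)^*e=d^*S(e)$, for all $d,e\in D$. At $\gamma^{-1}$, this equation reads
\[\big(j(T)(\gamma)d(\mathsf{s}(\gamma))\big)^*e(\mathsf{r}(\gamma))=d(\mathsf{s}(\gamma))^*\big(j(S)(\gamma^{-1})e(\mathsf{r}(\gamma))\big).\]
By \eqref{FibreUnit}, this holds for all $d$ and $e$ precisely when $j(S)(\gamma^{-1})$ is the adjoint of $j(T)(\gamma)$ in $\mathsf{L}(Q)$. So if $T\in\mathsf{M}(A)$ then $j(T)$ has values in the multiplier bundle and $j(T)^*=j(T^*)\in\mathcal{L}^\rho_\mathsf{s}$, whence $j(T)\in\mathcal{M}^\rho_\mathsf{s}$. Conversely, if $j(T)\in\mathcal{M}^\rho_\mathsf{s}$ then $j(T)^*=j(S)$, for some $S$, which must be an adjoint of $T$. Strict convergence follows by applying \eqref{StrictConvolution} to $T^*S^*$ as well as $ST$.
\end{proof}

If $A_x$ has a unit then $e_\lambda(x)$ converges to it in norm. For $\gamma\in\Gamma x$, it follows that $L_\gamma=M_\gamma=A_\gamma$ and that left strict convergence in $L_\gamma$ is norm convergence. So for unit-full $\rho$ we recover \cite[Theorem 3.15 and Corollary 3.17]{Bice}. If instead $A_x$ has no unit then $j(1)(x)\notin A_x$, so the larger fibres are needed.

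From here on we identify $\mathsf{M}(A)$ with $\mathcal{M}^\rho_\mathsf{s}$.

\subsection{Norm Convergence}

One might hope that the sums in $\mathcal{M}^\rho_\mathsf{s}$ always converge in norm, as they do in the unit-full case. In fact this is quite restrictive.

\begin{thm}\label{NormConvergence}
If $A$ is $\sigma$-unital, the following are equivalent.
\begin{enumerate}
\item All convolution sums in $\mathcal{M}^\rho_\mathsf{s}$ converge in norm.
\item For every $x\in\Gamma^0$, there is some $e\in D$ such that $(1-e)A_\gamma(1-e)=\{0\}$, for all but finitely many $\gamma\in\Gamma x$.
\end{enumerate}
\end{thm}

\begin{proof}
Given $x$ and $e$ as in (2) and $m\in\mathcal{M}^\rho_\mathsf{s}$, let $a=em+me-eme\in A$. For any $d\in D$, we have $(m-a)d=\lim_\lambda(1-e)me_\lambda(1-e)d$. So $m(\gamma)=a(\gamma)$ whenever $(1-e)A_\gamma(1-e)=\{0\}$. For $k\in\mathcal{M}^\rho_\mathsf{s}$ and $\gamma\in\Gamma x$, the sum defining $km(\gamma)$ thus differs in only finitely many terms from that defining $ka(\gamma)$, which converges in norm by \eqref{Tails}.

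Now say (2) fails at $x$. As $A$ is $\sigma$-unital, some sequence of the $e_\lambda$ is an approximate unit for $A$, so $D$ contains a strictly positive element of $A$. Functional calculus then gives an approximate unit $(u_n)\subseteq D$ for $A$ with $u_{n+1}u_n=u_n$.

We recursively choose integers $k_1<l_1<k_2<l_2<\dots$, distinct $\gamma_n\in\Gamma x$ and slice-supported $a_n\in A$ as follows. Given $k_n$, the failure of (2) provides a new $\gamma_n$ and an $a_n$ such that $(1-u_{k_n})a_n(1-u_{k_n})$ is nonzero at $\gamma_n$. For large enough $l_n$, the same is then true of
\[b_n=f_na_nf_n,\qquad\text{where }f_n=u_{l_n}-u_{k_n}.\]
As $b_n$ is slice-supported, $b_n^*b_n$ lies in $D$ and has value $b_n(\gamma_n)^*b_n(\gamma_n)$ at $x$. So if we let $c_n=b_ng_n(b_n^*b_n)$, where $g_n(t)=\max(t,\|b_n(\gamma_n)\|^2)^{-1/2}$, then
\[\bn{c_n}=\|c_n(\gamma_n)\|=1.\]
The $f_n$ are pairwise orthogonal and $c_n\in\cl(f_nAf_n)$, so finite sums of distinct $c_n$ have norm at most $1$. Each $u_k$ annihilates all but finitely many $c_n$ on both sides, so $m=\sum_nc_n$ converges strictly. Evaluating $mc_n^*c_n=c_nc_n^*c_n$ at $\gamma_n$ shows that $\|m(\gamma_n)\|\geq1$, for all $n$. Hence the sum defining $m^*m(x)$ is not norm convergent.
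\end{proof}

For instance, (2) fails for the trivial bundle over $\mathbb{Z}$ with fibre $c_0$. Enlarging the fibres in some other way would not help. Any section $m'$ of a larger Fell bundle with $m'd=md$, for all $d\in D$, would again satisfy $\|m'(\gamma_n)\|\geq1$, for all $n$.

\section{Vanishing at Infinity}

We now ask which sections lie in $\Cr^\rho$.
\begin{center}
\textbf{From now on, except in Example \ref{NonHausdorff},\\ $\Gamma$ is locally compact and Hausdorff.}
\end{center}
For compact $K$, the space $\C^\rho(K)$ then consists of the continuous sections supported in $K$, and $\Cc^\rho$ is the union of these spaces. Uniform limits of continuous sections are continuous (see \cite[\S1.2]{Bice}) and every element of $B$ is a value of some continuous section (see \cite[Corollary 2.10]{Lazar}). As any compact $K$ can be partitioned into a finite number $n_K$ of slices,
\begin{equation}\label{CompactBound}
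\supp(b)\subseteq K\qquad\Rightarrow\qquad\bn{b}\leq n_K\|b\|_\infty.
\end{equation}
Let $\Lambda$ denote the compact subsets of $\Gamma$, directed by inclusion.

\subsection{The Local Norms}

\begin{dfn}
For $a\in\C^\rho$ and $L\in\Lambda$, the \emph{local norm} and \emph{tail norm} are
\begin{align*}
\|a\|_L&=\inf\{\bn{c}:c\in\C^\rho\text{ and }c|_L=a|_L\},\\
\tn{a}&=\inf_{K\in\Lambda}\sup\{\|a\|_L:L\in\Lambda\text{ and }L\cap K=\emptyset\}.
\end{align*}
The continuous sections \emph{vanishing at infinity} are given by
\[\Cv^\rho=\{a\in\C^\rho:\tn{a}=0\}.\]
\end{dfn}

These are really seminorms, and the tail norm can be infinite. Multiplying $a$ by a compactly supported Urysohn function equal to $1$ on $L$, we get from \eqref{CompactBound} a constant $C_L$ with
\begin{equation}\label{LocalBound}
\|a\|_L\leq C_L\|a\|_\infty.
\end{equation}
The tail norm is *-invariant, is dominated by the $\mathsf{b}$-norm and is zero on $\Cc^\rho$. Thus
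\begin{equation}\label{EasyHalf}
\tn{a}\leq\dist(a,\Cr^\rho)\qquad\text{and hence}\qquad\Cr^\rho\subseteq\Cv^\rho.
\end{equation}

We will exploit small local norms through the following decompositions.

\begin{lem}\label{Splitting}
Say $a\in\C^\rho$, $U\subseteq\Gamma$ is open with compact closure and $\|a\|_L<r$, for all compact $L\subseteq\Gamma\setminus U$. Then, for every $L\in\Lambda$, there are $b_L,c_L\in\C^\rho$ with
\[a|_L=(b_L+c_L)|_L,\quad\supp(b_L)\subseteq U,\quad\bn{c_L}<r\quad\text{and}\quad\|a-b_L\|_\infty\leq r.\]
Moreover, the family $(b_L)$ is $\mathsf{b}$-bounded.
\end{lem}

\begin{proof}
Take $c_L\in\C^\rho$ with $\bn{c_L}<r$ agreeing with $a$ on $(L\cup\cl(U))\setminus U$, and let $b_L=(a-c_L)_U$. As $a-c_L$ is zero on the boundary of $U$ and its norm is upper semicontinuous, $b_L$ is continuous. Certainly $a=b_L+c_L$ on $L$. On $U$ we have $a-b_L=c_L$, while at $\gamma\notin U$ we have $b_L(\gamma)=0$ and $\|a(\gamma)\|\leq\|a\|_{\{\gamma\}}<r$. So $\|a-b_L\|_\infty\leq r$. As $a$ is bounded on $\cl(U)$, the last claim follows from \eqref{CompactBound}.
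\end{proof}

\subsection{The Vanishing C*-Algebra}

\begin{dfn}
We call a $\mathsf{b}$-bounded family $(t_i)\subseteq\Cr^\rho$ \emph{tight} if
\[\inf_{K\in\Lambda}\sup_i\dist(t_i,\C^\rho(K))=0.\]
\end{dfn}

For a fixed index set, the bounded families lying in a single $\C^\rho(K)$ form a *-algebra $T_\mathsf{c}$. The tight families are its closure in the norm $\sup_i\bn{t_i}$, so they form a C*-algebra $T$.

\begin{prp}\label{Tight}
A section lies in $\Cv^\rho$ if and only if it is the uniform limit of a tight sequence.
\end{prp}

\begin{proof}
Say $(t_k)$ is tight and $\|a-t_k\|_\infty\to0$, so $a$ is continuous. Given $\varepsilon>0$, take $K\in\Lambda$ with $\dist(t_k,\C^\rho(K))\leq\varepsilon$, for all $k$. If $L\in\Lambda$ is disjoint from $K$ then $\|t_k\|_L\leq\varepsilon$, for all $k$, so $\|a\|_L\leq\varepsilon$, by \eqref{LocalBound}. Thus $a\in\Cv^\rho$.

For the converse, consider $T_\mathsf{c}$ and $T$ with index set $\Lambda$. Let $R$ be the quotient of $\ell^\infty(\Lambda,\Dr^\rho)$ by the nets converging to $0$. On $T_\mathsf{c}$ we have an $R$-valued semi-inner product and a corresponding seminorm
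\[\langle g,f\rangle=[(\Phi(g_L^*f_L))_L]\qquad\text{and}\qquad|f|=\limsup\nolimits_L\|f_L\|_2.\]
Dividing out null vectors and completing gives a Hilbert $R$-module. As we have $\|t_Lf_L\|_2\leq\bn{t_L}\|f_L\|_2$, left multiplication extends to a *-homomorphism $\pi$ from $T$ to the adjointable operators on this module. We claim that, for all $t\in T$,
\begin{equation}\label{PiBound}
\limsup\nolimits_L\|t_L\|_\infty\leq\|\pi(t)\|.
\end{equation}
By density, we may assume every $t_L$ lies in $\C^\rho(K)$. Given $\delta>0$, take contractions $d_L\in\Dr^\rho$ with $\bn{t_Ld_L-t_L}<\delta$. Multiplying them by a fixed Urysohn function equal to $1$ on $\mathsf{s}[K]$, we can ensure $d\in T_\mathsf{c}$. Then $|t|\leq|td|+\delta\leq\|\pi(t)\|+\delta$, which proves \eqref{PiBound}.

Now take $a\in\Cv^\rho$. For each $n$, Lemma \ref{Splitting} applies with $r=1/n$ and some $U$, giving $b^n=(b^n_L)\in T_\mathsf{c}$ and $(c^n_L)$. Say $f,g\in T_\mathsf{c}$ are supported in $K$. When $L\supseteq KK^{-1}$, \eqref{Coefficient} yields
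\[\|\Phi(g_L^*(b^m_L-b^n_L)f_L)\|_\infty=\|\Phi(g_L^*(c^n_L-c^m_L)f_L)\|_\infty\leq(\tfrac1m+\tfrac1n)\|g_L\|_2\|f_L\|_2.\]
Thus $\|\pi(b^m-b^n)\|\leq\frac1m+\frac1n$. As *-homomorphisms of C*-algebras have closed range, there is some $t\in T$ with $\|\pi(t-b^n)\|\leq\frac1n$, for all $n$. By \eqref{PiBound},
\[\limsup\nolimits_L\|t_L-a\|_\infty\leq\limsup\nolimits_L\|t_L-b^n_L\|_\infty+\tfrac1n\leq\tfrac2n.\]
So $a$ is in the uniform closure of the tight family $(t_L)$, from which we can select the required sequence.
\end{proof}

\begin{thm}\label{VanishingAlgebra}
$\Cv^\rho$ is a C*-subalgebra of $\mathcal{B}^\rho$ containing $\Cr^\rho$.
\end{thm}

\begin{proof}
Take $a\in\Cv^\rho$ and a tight sequence $(t_k)$ converging uniformly to $a$. Then $\bn{a}\leq\sup_k\bn{t_k}<\infty$. If $\dist(t_k,\C^\rho(K))\leq\varepsilon$, for all $k$, then $\|(t_k)_{\Gamma\setminus K}\|_2\leq\varepsilon$ so
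\[\|t_k-t_l\|_2\leq n_K\|t_k-t_l\|_\infty+2\varepsilon.\]
Thus $(t_k)$ is Cauchy in $\mathcal{H}^\rho$, which means $a\in\mathcal{H}^\rho$ and $\|a-t_k\|_2\to0$. The same goes for the adjoints, so $a\in\mathcal{B}^\rho$.

If $b\in\Cv^\rho$ is the uniform limit of a tight sequence $(u_k)$ then $(t_ku_k)$ is tight and
\[\|ab-t_ku_k\|_\infty\leq\|a^*-t_k^*\|_2\|b\|_2+\|t_k^*\|_2\|b-u_k\|_2\to0.\]
So $ab\in\Cv^\rho$, by Proposition \ref{Tight}. Lastly, $\Cv^\rho$ is a $\mathsf{b}$-closed *-invariant subspace containing $\Cr^\rho$, by the properties of the tail norm noted above.
\end{proof}

Bice's Fell morphisms between bundles over locally compact Hausdorff groupoids induce *-homomorphisms $\mathcal{B}^\rho\to\mathcal{B}^{\rho'}$ that are $\infty$-contractive and take each $\C^\rho(K)$ into some $\C^{\rho'}(K')$ (see \cite[\S4]{Bice}). By Proposition \ref{Tight}, they take $\Cv^\rho$ into $\Cv^{\rho'}$. So $\rho\mapsto\Cv^\rho$ is a functor for the same morphisms as $\rho\mapsto\Cr^\rho$.

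\subsection{Exact Sequences}

By a \emph{short exact sequence} $\iota\to\rho\to\rho'$ we mean Fell bundles $\iota:I\twoheadrightarrow\Gamma$, $\rho:B\twoheadrightarrow\Gamma$ and $\rho':B'\twoheadrightarrow\Gamma$, together with a continuous map $q:B\to B'$ that preserves products and adjoints and maps each $B_\gamma$ linearly onto $B'_\gamma$ with kernel $I_\gamma$. Here $I$ has the structure inherited from $B$. For a section $a$ of $\rho$, we write $q(a)=q\circ a$. Fix such a sequence for this subsection.

\begin{prp}\label{SameNorms}
The $\mathsf{b}$-norm of a section of $\iota$, and the local norms of a continuous section of $\iota$, are the same whether computed in $\iota$ or in $\rho$.
\end{prp}

\begin{proof}
Let $(e_\lambda)$ be an approximate unit for $\Dr^\iota$. As every element of $I$ is a value of a section in $\Cc^\iota$, we have $ce_\lambda\to c$ pointwise, for any section $c$ of $\iota$. For $f\in\mathcal{F}^\rho$, it follows that $c(e_\lambda f)\to cf$ pointwise, where $e_\lambda f\in\mathcal{F}^\iota$ and $\|e_\lambda f\|_2\leq\|f\|_2$. So the two $\mathsf{b}$-norms agree.

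Now take $a\in\C^\iota$ and $L\in\Lambda$. Using superscripts to indicate the bundle, what we just proved gives $\|a\|^\rho_L\leq\|a\|^\iota_L$. Conversely, if $c\in\C^\rho$ agrees with $a$ on $L$ then $e_\lambda c\in\C^\iota$ agrees with $e_\lambda a$ on $L$, so $\|e_\lambda a\|^\iota_L\leq\bn{c}$. Taking any $a'\in\Cc^\iota$ that agrees with $a$ on $L$, we also have $\|a-e_\lambda a\|^\iota_L\leq\bn{a'-e_\lambda a'}\to0$. Hence $\|a\|^\iota_L\leq\bn{c}$.
\end{proof}

In particular, $\Cr^\iota$ is a closed ideal of $\Cr^\rho$.

\begin{lem}\label{Lifting}
Take $K,K'\in\Lambda$ with $K$ in the interior of $K'$, and $r,\delta>0$.
\begin{enumerate}
\item If $a\in\C^\rho(K)$ and $\|q(a)\|_\infty<r$ then $\|a-i\|_\infty\leq r$, for some $i\in\Cc^\iota$.
\item If $a'\in\C^{\rho'}(K)$ and $\|a'\|_\infty<r$ then there is some $a\in\C^\rho(K')$ with $\|a\|_\infty\leq r$ and $\|q(a)-a'\|_\infty\leq\delta$.
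\end{enumerate}
\end{lem}

\begin{proof}
For $b\in B_\gamma$, as $e$ runs through an approximate unit for $I_{\mathsf{s}(\gamma)}$,
\[\|b-be\|^2=\|(1-e)b^*b(1-e)\|\to\|q(b^*b)\|=\|q(b)\|^2.\]
So $B'_\gamma$ has the quotient norm of $B_\gamma/I_\gamma$.

For (1), we can therefore choose, for each $\gamma\in K$, a section $i_\gamma\in\C^\iota$ such that $a-i_\gamma$ has norm less than $r$ at $\gamma$, and hence on an open neighbourhood $O_\gamma\subseteq K'$ of $\gamma$. Take finitely many continuous $\chi_\gamma\geq0$, compactly supported in $O_\gamma$, whose sum is $1$ on $K$ and at most $1$ everywhere. Then $i=\sum\chi_\gamma i_\gamma$ works, as $a-i=\sum\chi_\gamma(a-i_\gamma)$.

For (2), choose $a_\gamma\in\C^\rho$ with $q(a_\gamma(\gamma))=a'(\gamma)$ and $\|a_\gamma(\gamma)\|<r$. Take $O_\gamma\subseteq K'$ on which the norms of $a_\gamma$ and $q(a_\gamma)-a'$ stay below $r$ and $\delta$ respectively. With $\chi_\gamma$ as before, let $a=\sum\chi_\gamma a_\gamma$.
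\end{proof}

\begin{thm}\label{ExactFunctor}
For every short exact sequence $\iota\to\rho\to\rho'$, we have an exact sequence of C*-algebras
\[0\to\Cv^\iota\to\Cv^\rho\to\Cv^{\rho'}\to0.\]
\end{thm}

\begin{proof}
By Proposition \ref{SameNorms}, $\Cv^\iota$ consists of those $a\in\Cv^\rho$ with values in $I$, i.e.\ with $q(a)=0$. What remains is to lift a given $a'\in\Cv^{\rho'}$.

Take a tight sequence $(t'_k)$ converging uniformly to $a'$. Passing to a subsequence, we may assume $\|t'_{k+1}-t'_k\|_\infty<2^{-k}$. By Lemma \ref{Lifting} (2) and \eqref{CompactBound}, the *-homomorphism that $q$ induces between the C*-algebras of tight sequences has dense range. It is thus surjective, so we have a tight sequence $(t_k)\subseteq\Cr^\rho$ with $q(t_k)=t'_k$. We must adjust this so that it converges uniformly.

The convex hull of any approximate unit for an ideal contains an approximate unit that asymptotically commutes with the ambient C*-algebra (see \cite[\S1]{Arveson}). So we have an approximate unit $(e_\lambda)\subseteq\Dr^\iota$ for $\Cr^\iota$ with $\bn{e_\lambda u-ue_\lambda}\to0$, for all $u\in\Cr^\rho$. Define linear maps $\Psi_\lambda:\Cr^\rho\oplus\Cr^\rho\to\Cr^\rho$ by
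\[\Psi_\lambda(u,v)=\sqrt{e_\lambda}\,u\sqrt{e_\lambda}+\sqrt{1-e_\lambda}\,v\sqrt{1-e_\lambda}.\]
Each $\Psi_\lambda$ is contractive for the maximum norm, takes $\C^\rho(K)\oplus\C^\rho(K)$ into $\C^\rho(K)$, and satisfies $q(\Psi_\lambda(u,v))=q(v)$. Approximating square roots by polynomials shows that $\Psi_\lambda(u,u)\to u$. Also $\Psi_\lambda(0,\cdot)$ is $\infty$-contractive and tends to $0$ on $\Cr^\iota$. So Lemma \ref{Lifting} (1) gives $\limsup_\lambda\|\Psi_\lambda(0,w)\|_\infty\leq\|q(w)\|_\infty$, first for $w\in\Cc^\rho$ and then for all $w\in\Cr^\rho$. As $\Psi_\lambda(u,v)=\Psi_\lambda(u,u)+\Psi_\lambda(0,v-u)$, it follows that
\[\limsup\nolimits_\lambda\|\Psi_\lambda(u,v)-u\|_\infty\leq\|q(v)-q(u)\|_\infty.\]

Starting from $s_1=t_1$, we can therefore recursively choose $s_{k+1}=\Psi_{\lambda_k}(s_k,t_{k+1})$ with $q(s_{k+1})=t'_{k+1}$ and $\|s_{k+1}-s_k\|_\infty<2^{-k}$. By induction, for every $K\in\Lambda$,
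\[\bn{s_k}\leq\sup\nolimits_l\bn{t_l}\qquad\text{and}\qquad\dist(s_k,\C^\rho(K))\leq\sup\nolimits_l\dist(t_l,\C^\rho(K)).\]
So $(s_k)$ is tight and uniformly Cauchy. Its limit lies in $\Cv^\rho$ and lifts $a'$.
\end{proof}

\section{Exact Groupoids}

We call $\Gamma$ \emph{exact} if the reduced crossed product by $\Gamma$ preserves short exact sequences of $\Gamma$-C*-algebras, separable or not. This is exactness in the sense of Kirchberg and Wassermann. See \cite{AD} for background and examples, which include amenable groupoids and transformation groupoids of exact discrete groups.

We only need the commutative case. If $\Gamma$ is exact and acts on a locally compact Hausdorff space $\Omega$ with a closed invariant subset $Z$ then, for all $t\in C_c(\Gamma\ltimes\Omega)$,
\begin{equation}\label{Exactness}
\bn{t|_{\Gamma\ltimes Z}}=\dist\big(t,C_c(\Gamma\ltimes(\Omega\setminus Z))\big).
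\end{equation}

\subsection{Localisation}\label{LocalisationSection}

For $K\in\Lambda$ and $x\in\Gamma^0$, a \emph{$K$-matrix at $x$} is a finitely supported function $T:\Gamma x\times\Gamma x\to\mathbb{C}$ with $T(\alpha,\beta)=0$ unless $\alpha\beta^{-1}\in K$. We view $T$ as an operator on $\ell^2(\Gamma x)$ and, for $N\in\Lambda$, let
\[\|T\|^N=\sup\{\|T\xi\|:\|\xi\|\leq1\text{ and }\supp(\xi)\subseteq N\zeta,\text{ for some }\zeta\in\Gamma x\}.\]

\begin{lem}\label{ScalarLocalisation}
If $\Gamma$ is exact, $K\in\Lambda$ and $0<\theta<1$ then there is some $N\in\Lambda$ such that $\theta\|T\|\leq\|T\|^N$, for every $K$-matrix $T$ at every unit.
\end{lem}

\begin{proof}
If not then, for each $N\in\Lambda$, we have a $K$-matrix $T_N$ at some $x_N$ with $\|T_N\|=1$ and $\|T_N\|^N<\theta$. Consider the discrete set
\[Y=\{(N,\zeta):N\in\Lambda\text{ and }\zeta\in\Gamma x_N\},\]
on which $\Gamma$ acts by $\gamma(N,\zeta)=(N,\gamma\zeta)$, with anchor map $p(N,\zeta)=\mathsf{r}(\zeta)$.

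We form its fibrewise Stone--\v{C}ech compactification, as in \cite{AD}. Extend $p$ continuously to a map from the Stone--\v{C}ech compactification of $Y$ to the one-point compactification of $\Gamma^0$, and let $\Omega=p^{-1}[\Gamma^0]$. Then $\Omega$ is locally compact Hausdorff and $p:\Omega\to\Gamma^0$ is proper. Each open slice $O$ defines a bijection $y\mapsto Oy$ between subsets of $Y$. This extends to a homeomorphism of their closures, which takes $p^{-1}[\mathsf{s}[O]]$ onto $p^{-1}[\mathsf{r}[O]]$. As $Y$ is dense, these extensions respect intersections and products of slices, so they define an action of $\Gamma$ on $\Omega$.

Likewise, for each open slice $O$, the bounded function $(N,\zeta)\mapsto T_N(O\zeta,\zeta)$ extends continuously to $p^{-1}[\mathsf{s}[O]]$. These extensions patch together to give a continuous function $t$ on $\Gamma\ltimes\Omega$ with
\[t(\gamma,(N,\zeta))=T_N(\gamma\zeta,\zeta).\]
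As $t(\gamma,\omega)=0$ for $\gamma\notin K$ and $p$ is proper, $t$ has compact support. The regular representation of $t$ at $\omega\in\Omega$ is the operator on $\ell^2(\Gamma p(\omega))$ with matrix
\[t_\omega(\alpha,\beta)=t(\alpha\beta^{-1},\beta\omega).\]
In particular, $t_{(N,x_N)}=T_N$.

For $M\in\Lambda$, let $Z_M$ be the closure in $\Omega$ of the invariant set $\{(N,\zeta)\in Y:M\subseteq N\}$. Then $Z=\bigcap_MZ_M$ is closed and invariant. We claim that $\|t_\omega\|\leq\theta$, for all $\omega\in Z$. Given finite $F\subseteq\Gamma p(\omega)$, take disjoint open slices $O_\alpha\ni\alpha$, for $\alpha\in F$, all contained in some $M\in\Lambda$. Then $\omega$ is a limit of points $(N,\zeta)$ with $M\subseteq N$ and $\mathsf{r}(\zeta)\in\bigcap_\alpha\mathsf{s}[O_\alpha]$. So the $F\times F$ corner of $t_\omega$ is a limit of the matrices $(T_N(O_\alpha\zeta,O_\beta\zeta))_{\alpha,\beta\in F}$. The points $O_\alpha\zeta$ are distinct and lie in $N\zeta$, so these matrices have norm at most $\|T_N\|^N<\theta$. This proves the claim.

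By \eqref{Exactness}, we have $u\in C_c(\Gamma\ltimes(\Omega\setminus Z))$ with $\bn{t-u}<1$. By compactness, there is some $M$ such that $u(\gamma,\omega)=0$ whenever $\omega\in Z_M$. But then $(t-u)_{(M,x_M)}=T_M$, which has norm $1$, a contradiction.
\end{proof}

To pass from scalars to Fell bundles, we compress to one dimension at each point, as Sako does for Hilbert space coefficients in \cite{Sako}.

\begin{prp}\label{Localisation}
If $\Gamma$ is exact, $K\in\Lambda$ and $0<\theta<1$ then there is some $L\in\Lambda$ such that, for all sections $b$ and $c$ of any Fell bundle over $\Gamma$,
\[\supp(b)\subseteq K\quad\text{and}\quad b|_L=c|_L\qquad\Rightarrow\qquad\theta\bn{b}\leq\bn{c}.\]
\end{prp}

\begin{proof}
Take $N$ from Lemma \ref{ScalarLocalisation} and let $L=KNN^{-1}$. We may assume $\bn{c}<\infty$. Given $0<r<\bn{b}$, take $f\in\mathcal{F}^\rho$, supported in a single $\Gamma x$, with $\|f\|_2\leq1$ and $\|bf\|_2>r$. As $K$ meets each source fibre in a finite set, $g=bf/\|bf\|_2$ also lies in $\mathcal{F}^\rho$. The element $g^*bf(x)$ is positive with norm $\|bf\|_2$, so $\phi(g^*bf(x))>r$, for some state $\phi$ on $B_x$.

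Define $u$ and $v$ in the unit ball of $\ell^2(\Gamma x)$ by
\[u(\beta)=\phi(f(\beta)^*f(\beta))^{1/2}\qquad\text{and}\qquad v(\alpha)=\phi(g(\alpha)^*g(\alpha))^{1/2}.\]
Let $f_0=f/u$ where $u\neq0$ and $f_0=0$ elsewhere, and define $g_0$ from $g$ and $v$ in the same way. For $a\in\{b,c\}$, consider the matrix
\[T^a(\alpha,\beta)=\phi\big(g_0(\alpha)^*a(\alpha\beta^{-1})f_0(\beta)\big).\]
Applying \eqref{StateCS} to the pointwise products $\xi f_0$ and $\eta g_0$, for $\xi,\eta\in\ell^2(\Gamma x)$, shows that $\|T^c\|\leq\bn{c}$. By Cauchy--Schwarz, the terms of \eqref{Coefficient} with $u(\beta)v(\alpha)=0$ are annihilated by $\phi$. Thus $\|T^b\|\geq\langle T^bu,v\rangle=\phi(g^*bf(x))>r$.

As $T^b$ is a $K$-matrix, we have $\xi$ of norm at most $1$, supported in some $N\zeta$, with $\|T^b\xi\|>\theta r$. The vector $T^b\xi$ is supported in $KN\zeta$, where it agrees with $T^c\xi$ because $b|_L=c|_L$. So $\theta r<\|T^c\xi\|\leq\bn{c}$. Now let $r\to\bn{b}$.
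\end{proof}

\subsection{Recognising Reduced Sections}

We can now prove the local-to-global estimate.

\begin{thm}\label{LocalGlobal}
Say $\Gamma$ is exact, $a\in\C^\rho$ and $U\subseteq\Gamma$ is open with compact closure. Then, with $L$ ranging over the compact subsets of $\Gamma\setminus U$,
\[\sup_L\|a\|_L\ \leq\ \inf\{\bn{a-b}:b\in\C^\rho\text{ and }\supp(b)\subseteq U\}\ \leq\ 3\sup_L\|a\|_L.\]
\end{thm}

\begin{proof}
The first inequality holds because $a-b$ agrees with $a$ outside $U$. For the second, take $r>\sup_L\|a\|_L$ and $0<\theta<1$. Let $(b_L)$ and $(c_L)$ be as in Lemma \ref{Splitting}, and let $M\in\Lambda$ be the set that Proposition \ref{Localisation} provides for $K=\cl(U)$.

For any compact $L\supseteq M$, the section $b_L-b_M$ is supported in $K$ and agrees with $c_M-c_L$ on $M$. Thus $\bn{b_L-b_M}\leq2r/\theta$. On $L$, the section $a-b_M$ agrees with $(b_L-b_M)+c_L$, whose $\mathsf{b}$-norm is at most $2r/\theta+r$. Letting $L$ grow, lower semicontinuity yields
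\[\bn{a-b_M}\leq2r/\theta+r.\]
As $r$ and $\theta$ were arbitrary, we are done.
\end{proof}

\begin{thm}\label{Main}
For a locally compact Hausdorff \'etale groupoid $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is exact.
\item $\dist(a,\Cr^\rho)\leq3\tn{a}$, for all Fell bundles $\rho$ over $\Gamma$ and all $a\in\C^\rho$.
\item $\Cr^\rho=\Cv^\rho$, for all Fell bundles $\rho$ over $\Gamma$.
\item $\rho\mapsto\Cr^\rho$ preserves short exact sequences of Fell bundles over $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{itemize}
\item[(1)$\Rightarrow$(2)] Every compact set is contained in an open set with compact closure, so this follows from Theorem \ref{LocalGlobal}.
\item[(2)$\Rightarrow$(3)] Here (2) gives $\Cv^\rho\subseteq\Cr^\rho$ and \eqref{EasyHalf} gives the reverse inclusion.
\item[(3)$\Rightarrow$(4)] Apply Theorem \ref{ExactFunctor}.
\item[(4)$\Rightarrow$(1)] A short exact sequence of $\Gamma$-C*-algebras yields a short exact sequence of semidirect product bundles, whose reduced C*-algebras are the reduced crossed products.\qedhere
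\end{itemize}
\end{proof}

In the present setting, $A_\gamma=B_\gamma$ and $\Dr^\rho$ is the usual algebra of $C_0$-sections over $\Gamma^0$. So Theorems \ref{Multipliers} and \ref{Main} together describe the multipliers without reference to any closure of $\Cc^\rho$.

\begin{cor}
If $\Gamma$ is exact then $\mathsf{M}(\Cr^\rho)$ consists of precisely those sections $m$ of the multiplier bundle for which $md$ and $dm$ are continuous and vanish at infinity, for every $C_0$-section $d$ over $\Gamma^0$.\qed
\end{cor}

When $\Gamma$ is not exact, no other condition on the $\mathsf{b}$-norm and local norms of a section can describe $\Cr^\rho$ for all bundles either. Indeed, $q:\Cr^\rho\to\Cr^{\rho'}$ is always surjective, by Lemma \ref{Lifting}, so the failure of (4) gives a continuous section of some $\iota$ lying in $\Cr^\rho\setminus\Cr^\iota$. By Proposition \ref{SameNorms}, these norms cannot tell in which of the two bundles it is being considered.

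\subsection{Sharpness}

All the bundles below are trivial line bundles. First we show that the constant $3$ in Theorem \ref{LocalGlobal} cannot be lowered, even for amenable groupoids.

\begin{xpl}
Let $X=\mathbb{N}\cup\{\infty\}$ be the one-point compactification and let $\Gamma$ be the group bundle $X\times\mathbb{Z}$. Via Fourier coefficients, a $\mathsf{b}$-bounded section is a bounded family $(c_k)_{k\in X}\subseteq L^\infty(\mathbb{T})$, with $\bn{c}=\sup_k\|c_k\|_{L^\infty}$. It is continuous when each coefficient of $c_k$ converges to that of $c_\infty$.

Given $\delta>0$, take a polynomial $P$, of degree $n$ say, with
\[P(0)=1,\qquad|P(1)+1|<\delta\qquad\text{and}\qquad|P|<1+\delta\text{ on }\mathbb{T}.\]
A long enough Taylor polynomial of $(r-z)/(r-r^2z)$ will do, for $r<1$ close to $1$. Let $U=X\times\{1,\dots,n\}$. Take a dense sequence $(z_k)\subseteq\mathbb{T}$ and put $P_k(z)=P(z/z_k)$. Choose continuous $h_k:\mathbb{T}\to[0,1]$, supported where $|P_k+1|<\delta$, with $h_k(z_k)=1$ and $\int h_k\to0$. We then have a continuous section given by
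\[a_k=1+2h_k\qquad\text{and}\qquad a_\infty=1.\]

Any compact $L\subseteq\Gamma\setminus U$ lies in $X\times F$, for some finite $F\subseteq\mathbb{Z}\setminus\{1,\dots,n\}$. Define a continuous section $c$ agreeing with $a$ on $X\times F$ by $c_\infty=1$ and
\[c_k=\begin{cases}P_k+2h_k&\text{if }k\leq k_0\\1+2\sum_{l\in F}\widehat{h}_k(l)z^l&\text{if }k_0<k<\infty.\end{cases}\]
On the support of $h_k$, we have $|P_k+2h_k|\leq|P_k+1|+|2h_k-1|\leq1+\delta$. So for large enough $k_0$ we get $\|a\|_L\leq\bn{c}\leq1+\delta$.

On the other hand, say $b$ is continuous and supported in $U$. Then $b_k\to b_\infty$ uniformly on $\mathbb{T}$. As $b_\infty$ has mean zero, $\operatorname{Re}b_\infty(z)\leq0$, for some $z\in\mathbb{T}$. Along a subsequence with $z_k\to z$, we get $\bn{a-b}\geq\lim|3-b_k(z_k)|\geq3$.
\end{xpl}

This example depends on $U$ being fixed. We do not know whether $3$ is also optimal in Theorem \ref{Main} (2), where $U$ may be enlarged.

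Next we show that $\Cr^\rho$ and $\Cv^\rho$ can differ for scalar functions on a second countable groupoid. Ghost operators are used in a similar way in \cite[\S2]{Suzuki20}.

\begin{xpl}
Let $G$ be a finitely generated group without property A (see \cite{Osajda}), with a right-invariant word metric. By the main theorem of \cite{RoeWillett}, there is a noncompact operator $T$ on $\ell^2(G)$ that is a norm limit of finite propagation operators and whose matrix lies in $c_0(G\times G)$. Let $\Gamma=G\ltimes(G\cup\{\infty\})$, where $G$ acts on its one-point compactification by left translation. Identify each operator $S$ on $\ell^2(G)$ with the section $(g,h)\mapsto S(gh,h)$, extended by $0$ to $G\times\{\infty\}$. This identification is isometric and puts the compact operators inside $\Cr^\rho$.

Let $P_k$ be the projections onto an increasing sequence of finite sets with union $G$. If $S$ has finite propagation then the $SP_k$ all lie in a single $\C^\rho(K)$, so $(TP_k)$ is tight. It converges uniformly to $T$, so $T\in\Cv^\rho$, by Proposition \ref{Tight}.

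Say $c\in\Cc^\rho$ and $\bn{T-c}<\varepsilon$. As $T$ is zero over $\infty$, the function $c(\cdot,\infty)$ has norm less than $\varepsilon$ in $C^*_r(G)$. So $c'(g,x)=c(g,\infty)$ satisfies $\bn{c'}<\varepsilon$. But $c-c'$ is then a compact operator within $2\varepsilon$ of $T$, which is impossible for small $\varepsilon$. Thus $T\notin\Cr^\rho$.
\end{xpl}

Finally, for Hausdorff $\Gamma$, a section is continuous precisely when it agrees on each compact set with an element of $\Cc^\rho$. This is the natural substitute for continuity on a non-Hausdorff groupoid. However, no decay condition added to it will characterise $\Cr^\rho$, as even finite support is not enough.

\begin{xpl}\label{NonHausdorff}
Let $\Gamma$ be the bundle of abelian groups over $\mathbb{N}\cup\{\infty\}$ with trivial fibres over $\mathbb{N}$ and fibre $\{\gamma^k:k\in\mathbb{Z}\}\cong\mathbb{Z}$ over $\infty$, where each $O_k=\mathbb{N}\cup\{\gamma^k\}$ is a compact open slice. Let $a$ be the characteristic function of $\{\gamma^0\}$. Every compact set misses some $\gamma^k$ with $k\neq0$, and on such a set $a$ agrees with $1_{O_0}-1_{O_k}\in\Cc^\rho$. However, the functional
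\[c\mapsto\sum\nolimits_kc(\gamma^k)-\lim\nolimits_nc(n)\]
on $\Cc^\rho+\mathbb{C}a$ has norm at most $2$, as $\mathbb{Z}$ is amenable. It is $0$ on $\Cc^\rho$ and $1$ at $a$, so $a\notin\Cr^\rho$.
\end{xpl}

\end{document}
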